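# The exact limit of the power factor in multiphase thermoelectrics, with application to TiNiSn

Claude

*Autonomous unpublished manuscript*

Mixing with a metal is an established way of modifying the thermoelectric properties of TiNiSn. Herein, the limit of what can be gained from the arrangement of the phases is determined. For any number of phases at any volume fractions, with thin pores allowed, all attainable combinations of Seebeck coefficient, electrical conductivity and thermal conductivity of a leg are characterized exactly. When thin insulating layers are also allowed, the largest power factor is the infimum of an explicit convex function of two variables. The result is applied to published 600 K data for Ti₁₋ₓMnₓNiSn₁₋ₓSbₓ. With 10 vol% of a copper-like metal, the optimum lies between 7.94 and 7.95 mW m⁻¹ K⁻² and is approached by staggered chains of alloy beads. No pore-free arrangement of the same two materials exceeds 6.08 mW m⁻¹ K⁻². The work is theoretical, and it does not raise the record figure of merit.

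## Introduction

Thermoelectric (TE) generators convert waste heat into electricity. Their efficiency is governed by the figure of merit, and their output at fixed dimensions and end temperatures by the power factor,

$$zT=\frac{\alpha^2\sigma}{\kappa}T,\qquad P=\alpha^2\sigma ,$$

where α is the Seebeck coefficient, and σ and κ are the electrical and thermal conductivities.

Berry et al. mixed TiNiSn with metallic MnNiSb and reported zT = 0.45 and P = 3.65 mW m⁻¹ K⁻² as their best values.[1] Their specimens contained several metallic minority phases and voids. Doping and isoelectronic substitution have brought TiNiSn-based alloys to zT of about 1 to 1.5.[2,3] Such results leave open how much more the same constituents could deliver if they were arranged optimally.

For zT the answer is known, since a macroscopic composite cannot surpass its best constituent.[4] The power factor can be enhanced. Bergman and Fel showed that for two components its largest value is reached by slabs at a suitable volume fraction.[5] Riss et al. have questioned the practical conclusions drawn from this enhancement.[6] The two-phase theory rests on a transformation into two uncoupled conduction problems,[7,8] which generally fails for three phases. Later work has treated special microstructures,[9,10] exact relations in two dimensions,[11] and an antisymmetric thermopower in three-phase composites.[12] To our knowledge, the attainable coefficients and the optimal power factor have not been determined for an arbitrary number of phases.

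The aim here is to solve both problems. The upper bounds use the translation method of Murat and Tartar and of Lurie and Cherkaev.[13] The new step is a network of rods that attains these bounds without wasting volume. Networks and voids have been used before to realize prescribed responses in scalar diffusion[14] and in elasticity,[15] and a semidefinite description of one elastic solid with voids was reported recently.[16]

No specimen was prepared, and the experimental records for zT are not improved. All numbers below are obtained by substituting tabulated data into the formulas.

## Model

Linear transport at temperature T is considered, with isotropic phases and ideal interfaces. Let ρ = 1/σ and λ = κ/T. Let E be the electrochemical field, G = −∇T, J the current density, and s the heat flux divided by T. In each phase

$$E=\rho J-\alpha G,\qquad s=\alpha J+\lambda G .\tag{1}$$

With e = (E, G) and j = (J, s), this reads e = Rj, where

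$$R=\begin{pmatrix}\rho+\alpha^2/\lambda&-\alpha/\lambda\\-\alpha/\lambda&1/\lambda\end{pmatrix},\qquad L=R^{-1}.\tag{2}$$

These matrices are positive definite.

The leg is a unit cube with axis ξ, electrodes at ξ = 0 and 1, and insulated sides. Phase i = 1, …, N occupies a volume of at most fᵢ > 0, with Σfᵢ ≤ 1. The remainder consists of pores, which carry neither charge nor heat. The solid is a finite union of Lipschitz domains, and all integrals are taken over it.

The drops of voltage and temperature across the leg are $\bar e=(\bar E,\bar G)$. The total fluxes are $\bar j=(\bar J,\bar s)=\int j_\xi$. They are related by $\bar j=L_*\bar e$, and equation (2) for $R_*=L_*^{-1}$ defines the effective coefficients $\alpha_*,\rho_*,\lambda_*$. At $\bar G=1$, the largest electrical output $-\bar E\bar J$ is $P_*/4$.

Both fluxes are divergence-free and both fields are gradients. Integration by parts therefore gives

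$$\int j_\mu\cdot e_\nu=\bar j_\mu\,\bar e_\nu\qquad(\mu,\nu=1,2).\tag{3}$$

This also holds when the flux and the field belong to different loadings.

To treat k = 1 or 2 loadings together, their vectors are stacked into one vector of length d = 2k. A hat denotes the block-diagonal matrix formed from k copies of a 2×2 matrix. The notation A ⪰ B means that A − B is positive semidefinite.

## Results and discussion

### Attainable Transport Coefficients:

The transport properties are controlled by the following conditions on vectors $n_i\in\mathbb R^d$ and symmetric d×d matrices Wᵢ:

$$\sum_i n_i=\bar j,\qquad W_i\succeq \frac{n_in_i^{\mathsf T}}{f_i},\qquad \sum_i\hat R_iW_i=\bar e\,\bar j^{\mathsf T}.\tag{4}$$

**Theorem 1.** *Let $\iota=(1,0,0,1)^{\mathsf T}$. A symmetric positive definite matrix $R_*$ is a limit of effective matrices of legs if and only if (4) has a solution with k = 2, $\bar j=\iota$ and $\bar e=\hat R_*\iota$. If Σfᵢ = 1, the legs can be chosen with pore volume tending to zero.*

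These conditions are linear matrix inequalities in $R_*$, nᵢ and Wᵢ. Whether a triple $(\alpha_*,\sigma_*,\kappa_*)$ can be reached is thus a finite semidefinite feasibility problem.

*Proof of necessity.* Apply the two loadings with total fluxes (1,0) and (0,1), and stack their local fluxes into X. Let nᵢ be the integral over phase i of the axial component of X. Let Wᵢ be the integral over phase i of $XX^{\mathsf T}$, summed over the three spatial components.

The first condition in (4) holds by definition. The second is the Cauchy–Schwarz inequality, and the third is (3). Taking the trace of the third bounds Wᵢ, and hence nᵢ, in terms of tr $R_*$. The conditions therefore persist in the limit. ∎

Sufficiency follows from the next lemma with k = 2, for which the conclusion reads $L_*R_*\to I$, with $L_*$ running through the constructed legs.

**Lemma.** *If (4) holds, there is a sequence of legs for which $\hat L_*\bar e\to\bar j$ and the volume of each phase i tends to fᵢ.*

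*Proof. Step 1: rod types.* Write $W_i-n_in_i^{\mathsf T}/f_i=\sum_{l=1}^d g_lg_l^{\mathsf T}$. Introduce 2d types of axial rod made of phase i, each of volume fᵢ/2d, with flux densities

$$n_i/f_i\pm(d/f_i)^{1/2}g_l .$$

Their first and second moments are nᵢ and Wᵢ. Label all types by r, with phase i(r), volume $m_r$ and flux density $X_r$. Put $w_r=\hat R_{i(r)}X_r-\bar e$. Then (4) gives

$$\sum_r m_rX_r=\bar j,\qquad \sum_r m_rX_r^{\mu}\,w_r=0\quad(\mu=1,\dots,d).\tag{5}$$

Replace the matrix with columns $w_r$ by a nearby rational matrix of the same rank. Its kernel changes continuously, so a small change of the $X_r$ preserves the second relation in (5). This rounding causes arbitrarily small errors in the first relation and in $\hat R_{i(r)}X_r=\bar e+w_r$.

*Step 2: a conserved flow.* The $w_r$ now lie in a lattice $q^{-1}\mathbb Z^d$. Regard its points p as nodes, with an edge (p, r) leading from p to $p+w_r$.

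The linear relations $\sum\nu_rw_r=0$ have a basis with integer coefficients. Each basis relation defines a closed path that uses $|\nu_r|$ edges of type r, forwards or backwards according to the sign of $\nu_r$. Add the unit flows along all translates of this path over a box of K lattice sites per side. The sum is conserved at every node and is bounded independently of K. It equals $\nu_r$ on edges of type r well inside the box, and it vanishes outside a box B that is larger by a fixed margin.

By (5), linear combinations of these flows give a conserved $\mathbb R^d$-valued flow F(p, r), supported on p ∈ B and bounded independently of K. It equals $m_rX_r$ except at a fraction O(1/K) of the points of B.

*Step 3: geometry.* Fix a small η > 0. Divide the leg into layers of thickness h and square columns of width b ≪ h. In every layer of every column, represent each edge (p, r) with p ∈ B by an axial rod of phase i(r) and cross-section

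$$(1-\eta)\,m_rb^2/|B| .$$

The rods have rectangular sections and do not touch. Those in the first and last layers end on the electrodes.

Between successive layers of a column, reserve a cube of side b. For each node p, place in this cube one connected body of phase 1. It joins the ends of the rods arriving at p from the preceding layer to those leaving p in the next layer. In three dimensions these finitely many bodies can be kept disjoint by using thin tubes. Their shape is fixed and is only scaled with b. They occupy a volume of at most b/h, which fits within the unused amount ηf₁ when b/h is small.

*Step 4: trial fields.* Give the body of node p at height ξ the constant stacked potentials $-\bar e\xi-hp$. On the electrodes use $-\bar e\xi$. Interpolate linearly along the rods. Outside the two end layers, the field in a rod of type r is $\bar e+w_r+O(b/h)$.

Give rod (p, r) the flux density $F(p,r)/m_r$. By Step 2, the net flux into each connecting body is zero. The flux can therefore be continued through the body without divergence, by solving a Neumann problem. By scaling, its mean square there does not depend on b.

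These trial fields e and j satisfy all conservation laws and boundary conditions. Their violation of the constitutive law is

$$\delta^2=\int(e-\hat Rj)\cdot\hat L(e-\hat Rj).$$

The connecting bodies and the shortening of the rods contribute O(b/h). The end layers contribute O(h). The exceptional rods of Step 2 contribute O(1/K), and the remainder is the rounding error. Take, in this order, b/h → 0, h → 0, K → ∞, the rounding error to zero, and η → 0. Then δ → 0, the total trial flux tends to $\bar j$, and the phase volumes tend to fᵢ.

*Step 5: true fields.* Let e′ be the true field of the leg for the drop $\bar e$. The difference e − e′ has zero drop, and $j-\hat Le'$ is divergence-free. They are orthogonal by (3), so

$$\delta^2=\int(e-e')\cdot\hat L(e-e')+\int(j-\hat Le')\cdot\hat R(j-\hat Le').$$

This is the Prager–Synge identity.[17] The true total flux $\hat L_*\bar e$ therefore differs from the trial total flux by at most a constant times δ, where the constant depends only on the phases. ∎

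### Maximum Power Factor:

For real parameters a and β, define

$$u_i=\beta+a\alpha_i,\qquad \gamma_i=\beta-(1-a)\alpha_i .$$

Let Δ be the set of (a, β) for which $4a\rho_i\lambda_i>\gamma_i^2$ in every phase. It contains (1, 0). On Δ, define

$$\varphi_i(a,\beta)=\frac{4a\lambda_i\,(\alpha_iu_i+a\rho_i\lambda_i)}{4a\rho_i\lambda_i-\gamma_i^2}.\tag{6}$$

A *trace of insulator* will mean an additional phase with α = 0 and fixed $\lambda_d>0$, in the limit of vanishing volume $f_d$ and infinite resistivity $\rho_d$.

**Theorem 2.** *Let Σfᵢ = 1. The supremum of the power factor over all legs, with pores and a trace of insulator allowed, is*

$$P_{\max}=\inf_{(a,\beta)\in\Delta}\ \sum_i f_i\,\varphi_i(a,\beta).\tag{7}$$

*It is approached with vanishing pore volume. A pore-free leg with volume fractions fᵢ satisfies, for all (a, β) ∈ Δ and every real c, the further bound $P_*\le\sum_i f_i\psi_i$, where*

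$$\psi_i=\frac{u_i^2}{\rho_i}+\frac{\left[2\rho_i(a\lambda_i+c)-u_i\gamma_i\right]^2}{\rho_i\,(4a\rho_i\lambda_i-\gamma_i^2)}-4c .\tag{8}$$

*Proof of the upper bounds.* In phase i, equation (1) gives

$$Q_i:=J\cdot E+\beta J\cdot G+a\,s\cdot G=\rho_i|J|^2+\gamma_iJ\cdot G+a\lambda_i|G|^2 .$$

This form is positive definite on Δ. For $\bar G=1$, equation (3) gives

$$-\bar E\bar J=\sum_i\int_{\text{phase }i}\left(\beta J_\xi+as_\xi-Q_i\right).$$

Here $\beta J_\xi+as_\xi=u_iJ_\xi+a\lambda_iG_\xi$. Completing the square shows that the maximum of the integrand is φᵢ/4 ≥ 0. Hence $P_*\le\sum f_i\varphi_i$. The insulator adds $f_d\varphi_d$, which vanishes in the limit because $\varphi_d\to a\lambda_d$.

In a pore-free leg one also has $\int G_\xi=1$. The term $c(G_\xi-1)$ may then be added to the integrand, whose maximum becomes ψᵢ/4.

*Proof of attainment.* Write $Q_i=j\cdot M_ij$ and v = (β, a). The symmetric matrix Mᵢ is affine in v, and $\varphi_i=v\cdot M_i^{-1}v$. Thus Δ is convex, and so is the function Φ = Σfᵢφᵢ. For ε > 0 put

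$$\Phi_\varepsilon=\Phi+4\varepsilon\sum_i\operatorname{tr}M_i^{-1}.$$

This function diverges at the boundary of Δ. Choosing J = 0 and G = 1/2 above shows that φᵢ ≥ aλᵢ. Also, β is bounded on Δ when a is bounded. Hence $\Phi_\varepsilon$ has a minimum inside Δ. At this minimum set

$$n_i=\tfrac12f_iM_i^{-1}v,\qquad W_i=\frac{n_in_i^{\mathsf T}}{f_i}+\varepsilon M_i^{-2},\qquad \bar j=\sum_i n_i .$$

Denote the four entries of $\sum R_iW_i$ by [EJ], [Es], [GJ] and [Gs]. Differentiation with respect to β and a gives

$$[GJ]=\bar J,\qquad [Gs]=\bar s .\tag{9}$$

It follows that

$$-4[EJ]=4\,v\cdot\bar j-4\sum_i\operatorname{tr}(M_iW_i)=2\Phi-\Phi_\varepsilon .\tag{10}$$

As ε → 0, the minimum of $\Phi_\varepsilon$ tends to inf Φ. Since inf Φ ≤ Φ ≤ $\Phi_\varepsilon$, the right-hand side of (10) also tends to inf Φ.

Fix ε. The matrix inequalities in (4) hold strictly. They survive the replacement of fᵢ by $(1-f_d)f_i$ for small $f_d$. They also survive small changes of the four entries, if $\bar j$ is redefined by (9) and its change is absorbed into n₁. A small change of W₁ thus allows us to assume $\bar J\ne0$. Define $\bar E=[EJ]/\bar J$ and $\bar G=1$. All conditions in (4) now hold for k = 1, except possibly $[Es]=\bar E\bar s$.

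This last condition is supplied by the insulator. Give it $n_d=0$ and $W_d=gg^{\mathsf T}$, where

$$g=\left(D\rho_d^{-3/4},\ \rho_d^{-1/4}\right)^{\mathsf T}.$$

It adds exactly D to [Es]. Its contributions to the other three entries tend to zero as $\rho_d\to\infty$, uniformly for bounded D. Redefine $\bar j$ and $\bar E$ as above. For all large $\rho_d$, the intermediate value theorem gives a bounded D for which $[Es]=\bar E\bar s$.

The lemma now yields legs whose output at $\bar G=1$ tends to $-\bar E\bar J=-[EJ]$. By (10), their power factors come arbitrarily close to inf Φ. ∎

**Corollary.** *If the volume fractions are free, the supremum is $\inf_\Delta\max_i\varphi_i$. It can be approached with at most three of the N phases, together with pores and a trace of insulator.*

*Proof.* The sum in (7) is linear in the fractions and convex in (a, β), so the minimax theorem gives the formula. Let t be smaller than this value. Consider the planar convex sets on which Mᵢ is positive definite and φᵢ < t. They have no common point. By Helly's theorem, at most three of them already have no common point, and those phases reach at least t. There are only finitely many such selections, so one of them reaches the supremum. ∎

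### Thermoelectric Performance of TiNiSn Composites:

Table 1 contains the 600 K values of α, σ and κ of the six Ti₁₋ₓMnₓNiSn₁₋ₓSbₓ alloys of ref. 1. Each alloy is treated as one phase. Power factors are recomputed from α and σ, which gives 2.84 mW m⁻¹ K⁻² for x = 0.01 instead of the 2.66 listed there.

The metal is assigned α = 0, ρ = 38 nΩ m and κ = 380 W m⁻¹ K⁻¹, close to the values of copper at 600 K. MnNiSb or any other metal can be treated by inserting its coefficients.

The units used are µV K⁻¹ for α and β, nΩ m for ρ, and mW m⁻¹ K⁻² for λ, c, φ, ψ and P. The formulas are unchanged when β and all αᵢ change sign, so the Seebeck coefficients are entered as positive numbers.

| Phase | −α [µV/K] | σ [10³ S/m] | κ [W/(m K)] | φ(A) | ψ(B) | φ(C) |
|---|---|---|---|---|---|---|
| x = 0 | 132.4 | 68 | 6.6 | 1.35 | 2.84 | 1.21 |
| x = 0.01 | 176.8 | 91 | 6.2 | 3.58 | 2.85 | 31.86 |
| x = 0.02 | 190.2 | 73 | 6.4 | 3.03 | 2.84 | 8.76 |
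| x = 0.03 | 151.5 | 120 | 7.6 | 2.85 | 2.97 | 4.22 |
| x = 0.05 | 133.4 | 163 | 6.3 | 3.37 | 2.95 | 9.11 |
| x = 0.1 | 54.6 | 403 | 13.7 | 2.27 | 3.31 | 1.80 |
| metal | 0 | 10⁶/38 | 380 | 47.23 | 35.09 | 34.34 |

Table 1: Input data and values of (6) and (8), rounded upwards. The parameters are A: (a, β) = (0.068, 24); B: (a, β, c) = (0.047, 22.5, −0.69); C: (a, β) = (0.048, 23). All three points lie in Δ.

**Upper limit at 10 vol% metal.** Column A shows that every leg made from the six alloys, pores and at most 10 vol% metal obeys

$$P_*\le0.9\times3.58+0.1\times47.23<7.95 .\tag{11}$$

The bound is unchanged by adding any phases with α = 0, κ ≤ 28 W m⁻¹ K⁻¹ and κ/σT ≥ 2.4×10⁻⁸ V² K⁻², because these have φ(A) < 3.58. This covers both poor metals and insulators.

**An optimal structure.** Let index 1 denote the x = 0.01 alloy and index 0 the metal. For ℓ₁ + ℓ₀ = 1, the choice $n_i=\ell_i\iota$ and $W_i=\omega_i\iota\iota^{\mathsf T}$ with $\omega_i=\ell_i^2/f_i$ satisfies (4). By Theorem 1, the matrix $R_*=\omega_1R_1+\omega_0R_0$ is attainable without any insulator. With $\theta_i=\omega_i/\lambda_i$, its coefficients are

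$$\lambda_*=\frac1{\theta_1+\theta_0},\qquad \alpha_*=\alpha_1\theta_1\lambda_*,\qquad \rho_*=\omega_1\rho_1+\omega_0\rho_0+\alpha_1^2\theta_1\theta_0\lambda_* .\tag{12}$$

Take f₁ = 0.9, f₀ = 0.1, ℓ₁ = 0.4 and ℓ₀ = 0.6. Then θ₁ = 0.0172043 and θ₀ = 0.0056842, and

$$|\alpha_*|=132.89,\qquad \rho_*=2223.96,\qquad \lambda_*=43.69,\qquad P_*=7.941 .$$

Together with (11), this places the optimum between **7.94 and 7.95 mW m⁻¹ K⁻²**. It is 2.8 times the power factor of the alloy used, and more than twice the best value of ref. 1.

The structure is a bundle of slender chains in which alloy beads alternate with metal wires. A bead takes 40% of the period and has 13.5 times the cross-section of a wire. Five chains are shifted against each other by one fifth of a period. Outside the short junctions, every cross-section then contains two beads and three wires, so the chains fill space apart from the thin gaps between them.

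**Comparison with dense composites.** Column B gives, for every pore-free arrangement of the x = 0.01 alloy with 10 vol% metal,

$$P_*\le0.9\times2.85+0.1\times35.09<6.08 .$$

This includes the slab and coated-grain structures of ref. 5 at that metal content. If all six alloys are allowed, the bound is 6.49. The bead chains exceed these two bounds by at least 30% and 22%, respectively, with arbitrarily small porosity.

The origin of the gain is the additional constraint used in (8). In a dense leg, the mean temperature gradient equals the applied one. In the chains, the wires connect each bead to hotter and colder regions. At open circuit, the alloy then experiences 1.88 times the applied gradient throughout 90% of the volume.

**Unrestricted metal content.** Column C gives $P_*\le34.34$ for all proportions of the seven phases. A simple stack with ω₁ = 0.024 and ω₀ = 0.976 gives 34.25 from (12). For these materials, the two-phase stack of Bergman and Fel is therefore within 0.3% of the optimum over all multiphase structures. The networks are advantageous when the amount of metal is limited.

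**Limitations.** The bead chains have $\kappa_*$ = 26 W m⁻¹ K⁻¹ and zT = 0.18, compared with 0.28 calculated for the alloy. They increase the output of a leg of given size between given temperatures, at the cost of efficiency. The model excludes contact resistance, radiation across the gaps, interdiffusion and changes of scattering at the nanoscale. The quoted digits express the tightness of the bounds for the inputs of Table 1, and not the accuracy of those measurements.

## Conclusion

The transport coefficients attainable by a thermoelectric leg made from any number of phases and thin pores are exactly those allowed by conditions (4). With a trace of insulator, the largest power factor at any composition is given by equation (7). When the composition is free, three conducting phases suffice.

For the TiNiSn–MnNiSb alloys combined with 10 vol% of a copper-like metal, the optimum at 600 K is 7.94–7.95 mW m⁻¹ K⁻². It is approached by staggered bead chains and lies beyond the reach of every pore-free composite of these materials at the same metal content. This value is a consequence of the continuum model and remains to be tested experimentally.
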